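\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\x{\mathbf{x}}
\newcommand\z{\mathbf{z}}
\newcommand\bN{\mathbf{N}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem*{HM}{Hasse--Minkowski theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Quadratic polynomials, quartic norms and a single quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Browning and Heath-Brown established the Hasse principle and weak approximation for
\[P(t)=\bN_{K/\QQ}(\x)\neq 0,\]
where $K$ is a quartic field and $P(t)$ is an irreducible quadratic polynomial with a root in $K$. We prove this over any number field, by an explicit change of variables which turns the equation into the vanishing of one quadratic form in six variables. The only substantial input is the Hasse--Minkowski theorem.
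\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $k$ be a number field, and write $\Omega_k$ for its set of places. A variety $X$ over $k$ can only have a rational point if $X(k_\nu)$ is non-empty for each $\nu\in\Omega_k$. The Hasse principle asserts the converse, and weak approximation asserts that $X(k)$ is dense in $\prod_\nu X(k_\nu)$. We consider these properties for the equation
\begin{equation}\label{main}
P(t)=\bN_{K/k}(x_1,\ldots,x_n)\neq 0.
\end{equation}
Here $P(t)\in k[t]$, the extension $K/k$ has basis $\omega_1,\ldots,\omega_n$, and $\bN_{K/k}(\x)$ is the form $N_{K/k}(x_1\omega_1+\cdots+x_n\omega_n)$.

Both properties can fail for \eqref{main}, but in a number of cases the Brauer--Manin obstruction is known to account for every failure. For constant $P(t)$ this is due to Sansuc \cite{sansuc}. For $n=2$ and $P(t)$ of degree $3$ or $4$ it is the theorem of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CTSSD} on Ch\^atelet surfaces. Over $\QQ$, polynomials with just two roots, both rational, were treated by Heath-Brown and Skorobogatov \cite{HBS} and by Colliot-Th\'el\`ene, Harari and Skorobogatov \cite{CTHS}. Browning and Matthiesen \cite{BM} then dealt with arbitrary products of rational linear factors.

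Our subject is the case in which $P(t)$ is an irreducible quadratic with a root in a quartic field $K$. Browning and Heath-Brown \cite[Theorem~1]{BHB} proved the following result for $k=\QQ$ by a long analytic argument, answering a question from \cite[\S~2]{CTHS}. In the statement, $|\cdot|_\nu$ is extended to vectors by taking the maximum over the coordinates.

\begin{theorem}\label{thmain}
Let $K/k$ be an extension of number fields of degree $4$, and let $P(t)\in k[t]$ be an irreducible quadratic polynomial having a root in $K$. Assume that \eqref{main} has a solution $(t^{(\nu)},\x^{(\nu)})\in k_\nu^5$ for each $\nu\in\Omega_k$. Then, for any finite set $S\subset\Omega_k$ and any $\ve>0$, it has a solution $(t,\x)\in k^5$ with
\begin{equation}\label{approx}
|t-t^{(\nu)}|_\nu<\ve,\quad |\x-\x^{(\nu)}|_\nu<\ve,\quad(\nu\in S).
\end{equation}
\end{theorem}

The simplest earlier proof known to us is that of Derenthal, Smeets and Wei \cite[\S~2]{DSW}, who were the first to treat general $k$. They exhibit \eqref{main} as a family of three-dimensional quadrics over a conic. They then appeal to a fibration theorem \cite[Proposition~3.9]{CTSSD}, which transfers the Hasse principle and weak approximation from the base to the total space.

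We shall see that no fibration theorem is needed, because the total space is itself an open subset of a quadric. Thus there is no approximation on a base, no deformation of local points into a nearby fibre, and no local solubility to verify at the places outside $S$. Apart from weak approximation in the field $k$, the one result that we quote in proving Theorem~\ref{thmain} is the following (see O'Meara \cite[66:1]{OM}).

\begin{HM}
A non-singular quadratic form over $k$ which has a non-trivial zero over every $k_\nu$ has a non-trivial zero over $k$.
\end{HM}

After translating $t$ we may write $P(t)=c(1-at^2)$, where $c\in k^\times$ and $a\in k$ is not a square. Then $L:=k(\sqrt a)$ is contained in $K$, and $[K:L]=2$. Let $\sigma$ be the non-trivial automorphism of $L/k$. For a field $E\supseteq k$ we put
\[
L_E:=L\otimes_kE=E\oplus E\sqrt a,\quad K_E:=K\otimes_kE,
\]
and we identify $\x\in E^4$ with $x=\sum x_i\omega_i\in K_E$. The norms, the trace and $\sigma$ extend to these algebras, in which an element is invertible precisely when its norm to $E$ is non-zero. We have $N_{K/k}=N_{L/k}\circ N_{K/L}$, and
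\begin{equation}\label{square}
N_{K/L}(wx)=w^2N_{K/L}(x),\quad(w\in L_E,\ x\in K_E).
\end{equation}

Any solution of \eqref{main} over $E$ satisfies
\begin{equation}\label{cnorm}
c=N_{L/k}\left(\frac{N_{K/L}(x)}{1+t\sqrt a}\right).
\end{equation}
Under the hypotheses of Theorem~\ref{thmain} the form $u_1^2-au_2^2-cu_3^2$ therefore has a non-trivial zero over every $k_\nu$, and hence over $k$. Since $a$ is not a square, such a zero has $u_3\neq0$. The element $\delta:=u_3/(u_1+u_2\sqrt a)\in L^\times$ then has norm $c^{-1}$, and \eqref{main} becomes
\begin{equation}\label{normal}
1-at^2=N_{L/k}(\delta)N_{K/k}(x)\neq0.
\end{equation}

We now introduce the function
\[
F(y,w):=\tr_{L/k}\big(\delta N_{K/L}(y)\big)-2N_{L/k}(w),\quad(y\in K,\ w\in L).
\]
It is a quadratic form over $k$ in the six coordinates of $y$ and $w$. We call a zero $(y,w)\in K_E\times L_E$ of $F$ \emph{admissible} if $N_{K/k}(y)N_{L/k}(w)\neq0$. The key to our proof is the next result, which is purely algebraic.

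\begin{theorem}\label{thquad}
Let $\delta\in L^\times$. Then $F$ is non-singular. Moreover, for every field $E\supseteq k$, the formulae
\begin{equation}\label{map}
t=\frac{\tr_{L/k}\big(\delta N_{K/L}(y)/\sqrt a\big)}{2N_{L/k}(w)},\quad x=\frac{y}{w}
\end{equation}
map the set of admissible zeros of $F$ over $E$ onto the set of solutions of \eqref{normal} over $E$.
\end{theorem}

This construction owes much to the two earlier proofs. The reduction to \eqref{normal} and the device of taking a trace come from \cite[\S~1]{BHB}. There one substitutes $x=yw^{-2}$ with $w\in K$, and reaches the quartic equation
\[
\tr_{L/\QQ}\big(\delta N_{K/L}(y)\big)=2N_{K/\QQ}(w).
\]
Quotients $w^\sigma/w$ and the identity \eqref{square} both occur in the local analysis of \cite[\S~2]{BHB}. The function $\rho$ in \S~\ref{s:quad} below is, up to normalisation, the map to a conic used in \cite{DSW}. What we add is the substitution $x=y/w$ with $w\in L$. It absorbs the parameter of that conic into $y$ and leaves a quadratic equation. The argument relies on $[K:L]=2$, and we make no claim about the auxiliary result \cite[Theorem~2]{BHB}, which allows $K$ to have any even degree.

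The same substitution gives more information than Theorem~\ref{thmain}.

\begin{theorem}\label{thrat}
Let $K/k$ and $P(t)$ be as in Theorem~\ref{thmain}, with no assumption of local solubility. Then \eqref{main} is soluble over $k$ if and only if the leading coefficient of $P(t)$ is a norm from $L$. In that case the variety \eqref{main} is isomorphic to an open subset of a smooth quadric in $\PP^5$, and is $k$-rational.
\end{theorem}

The solubility criterion could also be extracted from the fibration in \cite{DSW}. We do not know an earlier source for the second assertion.

Theorem~\ref{thmain} is deduced from Theorem~\ref{thquad} in \S~\ref{s:deduc}, and Theorem~\ref{thquad} is proved in \S~\ref{s:quad}. The last section, which is not needed for the main result, contains the proof of Theorem~\ref{thrat}.

\section{Deduction of Theorem \ref{thmain}}\label{s:deduc}

We use the classical weak approximation property of quadrics, whose standard proof is recalled at the end of this section.

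\begin{lemma}\label{wa}
Let $F$ be a non-singular quadratic form over $k$ in $m\geqslant3$ variables, with a non-trivial zero $\z^{(\nu)}\in k_\nu^m$ for each $\nu\in\Omega_k$. Let $S\subset\Omega_k$ be finite. Then $F$ has zeros in $k^m$ arbitrarily close to $\z^{(\nu)}$, simultaneously for all $\nu\in S$.
\end{lemma}

In Theorem~\ref{thmain} we may suppose that $S$ is non-empty. Choose $\delta$ as in \S~\ref{intro}. By Theorem~\ref{thquad} with $E=k_\nu$, each of the given local solutions is the image under \eqref{map} of an admissible zero $(y^{(\nu)},w^{(\nu)})$ of $F$. Lemma~\ref{wa} supplies a zero $(y,w)\in K\times L$ as close as we wish to these, for $\nu\in S$.

Admissibility is an open condition. Moreover the map \eqref{map} is continuous at admissible zeros, being given in coordinates by polynomials divided by $N_{L/k}(w)$. So if the approximation is close enough then $(y,w)$ is admissible, and its image is a solution of \eqref{main} over $k$ which satisfies \eqref{approx}. This proves Theorem~\ref{thmain}.

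\medskip

We turn to Lemma~\ref{wa}. By the Hasse--Minkowski theorem $F$ has a non-trivial zero over $k$, and so splits off a hyperbolic plane. After a linear change of variables over $k$ we therefore have
\begin{equation}\label{hyp}
F(\z)=z_1z_2-G(\z'),\quad \z'=(z_3,\ldots,z_m),
\end{equation}
with $G$ not identically zero.

A local zero with $z_1=0$ can be moved slightly to one with $z_1\neq0$. Indeed, if $z_2=0$ we may change $z_1$ freely. If $z_2\neq0$ we move $\z'$ slightly, so that $G(\z')$ is small and non-zero, and put $z_1=G(\z')/z_2$. Hence we may assume that $z_1^{(\nu)}\neq0$ for all $\nu\in S$. We now use weak approximation in $k$ to choose $z_1\in k^\times$ and $\z'\in k^{m-2}$ close to their local counterparts for $\nu\in S$. Taking $z_2=G(\z')/z_1$ gives the required zero.

\section{Proof of Theorem \ref{thquad}}\label{s:quad}

Write $K=L(\sqrt\beta)$ and $y=y_1+y_2\sqrt\beta$, with $y_1,y_2\in L$. Then
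\[
F(y,w)=\tr_{L/k}(\delta y_1^2)-\tr_{L/k}(\delta\beta y_2^2)-2N_{L/k}(w)
\]
is a sum of three binary forms in separate variables. In the basis $1,\sqrt a$ their determinants are $4aN_{L/k}(\delta)$, $4aN_{L/k}(\delta\beta)$ and $-4a$. Thus $F$ is non-singular.

Next let $(y,w)$ be an admissible zero over $E$. The equation $F(y,w)=0$ says that $\delta N_{K/L}(y)/N_{L/k}(w)$ has trace $2$. Equivalently, we have
\begin{equation}\label{key}
\delta N_{K/L}(y)=(1+t\sqrt a)N_{L/k}(w)
\end{equation}
for some $t\in E$, which is necessarily the value in \eqref{map}. Taking norms from $L_E$ to $E$, and noting that $N_{L/k}(w)^2=N_{K/k}(w)$, we find that
\[
1-at^2=N_{L/k}(\delta)N_{K/k}(y/w)\neq0.
\]
Hence \eqref{map} produces a solution of \eqref{normal}.

Conversely, let $(t,x)$ be a solution of \eqref{normal} over $E$, and set
\[
\rho:=\frac{\delta N_{K/L}(x)}{1+t\sqrt a}=r+s\sqrt a,\quad (r,s\in E).
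\]
Then \eqref{normal} gives $\rho\rho^\sigma=r^2-as^2=1$. As in Hilbert's Theorem 90, there is an invertible $w\in L_E$ with
\begin{equation}\label{h90}
\rho w=w^\sigma.
\end{equation}
Indeed, if $r\neq-1$ we take $w=1+\rho^\sigma$, which has norm $2+2r\neq0$. If $r=-1$ then $s=0$, and we take $w=\sqrt a$.

Now put $y=wx$, which is invertible. By \eqref{square} and \eqref{h90} we have
\[
\delta N_{K/L}(y)=w^2\rho\,(1+t\sqrt a)=ww^\sigma(1+t\sqrt a).
\]
This is \eqref{key}, so $(y,w)$ is an admissible zero of $F$ with image $(t,x)$. The proof of Theorem~\ref{thquad} is complete, and with it that of Theorem~\ref{thmain}.

\section{Solubility and rationality}\label{s:rat}

In this section we prove Theorem~\ref{thrat}. The leading coefficient of $P(t)$ is $-ac=cN_{L/k}(\sqrt a)$, which is a norm from $L$ if and only if $c$ is. By \eqref{cnorm} this condition is necessary for solubility. Assume that it holds, and choose $\delta\in L^\times$ with norm $c^{-1}$.

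Let $X$ be the variety \eqref{normal} and let $Q\subset\PP^5$ be the smooth quadric $F=0$. The admissible zeros form an open subset $Q^\circ\subset Q$. It is non-empty, since over $\bar k$ it is obtained by removing six hyperplane sections. The formulae \eqref{map} are homogeneous of degree $0$, and so define a morphism $Q^\circ\to X$.

If $(y,w)$ has image $(t,x)$, then $y=wx$ and \eqref{key} forces \eqref{h90}. The ratio of two invertible solutions of \eqref{h90} is fixed by $\sigma$, and is therefore a scalar. Together with Theorem~\ref{thquad}, this shows that $Q^\circ(E)\to X(E)$ is bijective for every field $E\supseteq k$. The inverse sends $(t,x)$ to $[wx:w]$, where we may take
\[
w=1+\rho^\sigma\quad\text{if } r\neq-1,\qquad
w=\sqrt a\,(1-\rho^\sigma)\quad\text{if } r\neq1.
\]
These formulae are regular on two open sets which cover $X$. Hence $X\cong Q^\circ$.

It remains to show that $Q(k)\neq\emptyset$. At a finite place, every non-singular quadratic form in at least five variables has a non-trivial zero \cite[63:19]{OM}, and complex places present no difficulty. Let $\nu$ be real. If $a>0$ in $k_\nu$ we take $y=0$, and any $w\neq0$ of norm zero. If $a<0$ then $L_{k_\nu}\cong\CC$, and we take $w=1$ and $y\in L_{k_\nu}$ with $y^2=\delta^{-1}$. In both cases $F(y,w)=0$.

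By the Hasse--Minkowski theorem $F$ can now be put in the shape \eqref{hyp}. The part of $Q$ on which $z_1\neq0$ is then an affine space over $k$. Thus $Q$ is $k$-rational, and its $k$-points are Zariski dense. In particular $Q^\circ(k)\neq\emptyset$, and Theorem~\ref{thrat} follows.

\medskip

As an illustration, take $K=\QQ(\sqrt{13},\sqrt{17})$ and $P(t)=25(1-13t^2)$, with $\delta=1/5$. Writing $y=v_1+v_2\sqrt{13}+(v_3+v_4\sqrt{13})\sqrt{17}$ and $w=w_1+w_2\sqrt{13}$, we obtain the quadric
\[
v_1^2+13v_2^2-17v_3^2-221v_4^2=5(w_1^2-13w_2^2).
\]
The zero $(3,1,1,0,1,0)$ yields the solution
\[
P(6/5)=-443=N_{K/\QQ}(3+\sqrt{13}+\sqrt{17}),
\]
and Theorem~\ref{thquad} shows that every rational solution arises from this quadric in the same way.

\end{document}
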